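\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newcommand{\p}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\one}{\mathbf{1}}

\title{\textbf{The Dvoretzky--Kiefer--Wolfowitz--Massart inequality for weighted samples.}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A weighted empirical process is a bridge of the form $X_t=\sum_i w_i(\one_{\{U_i\le t\}}-t)$, where the $U_i$ are independent and uniform on $(0,1)$ and $w_i\ge0$. When the weights are equal, the Dvoretzky--Kiefer--Wolfowitz--Massart inequality states that
\[
\p\Big(\sup_{t\le1}X_t>u\Big)\le \ee^{-2u^2/Q},\qquad Q=\sum_i w_i^2 .
\]
We prove this inequality for unequal weights, with the same optimal constants and for every $u>0$, provided that $\max_i w_i/\sqrt Q$ is smaller than an absolute constant. For arbitrary weights we prove it when $u/\sqrt Q$ exceeds an absolute constant, and we prove it for every $u$ with $Q+\max_iw_i^2$ in place of $Q$. Whether this extra term can always be dropped is left open. The results follow from an exact formula for line-crossing probabilities, which we obtain from the ballot theorem and extend by an approximation like that of Kyprianou et al.\ \cite{KPP}. They hold for all bridges with exchangeable increments and no negative jumps.
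\end{abstract}

\section{Introduction and main results.}

Let $U_1,U_2,\dots$ be independent and uniform on $(0,1)$, and let $b$ be an independent standard Brownian bridge. Fix $\sigma\ge0$ and a square-summable sequence of weights $w_i\ge0$, and put
\begin{equation}\label{X}
X_t=\sigma b_t+\sum_{i\ge1}w_i\big(\one_{\{U_i\le t\}}-t\big),\qquad 0\le t\le1 .
\end{equation}
The series converges uniformly, almost surely. Up to a linear drift and a randomisation of the parameters, every process on $[0,1]$ with exchangeable increments and no negative jumps has this form; see Theorem 16.21 of Kallenberg \cite{Ka}. We write
\[
Q=\sigma^2+\sum_iw_i^2,\qquad w_*=\max_iw_i,\qquad S=\sum_iw_i,
\]
and assume that $Q>0$.

The main example has $\sigma=0$ and finitely many weights adding up to one. Then $X$ is the error of a weighted empirical distribution function, such as arises when old observations are discounted or when batches of data are pooled, and $1/Q$ is the effective sample size. At each fixed time, Hoeffding's inequality \cite{H} gives $\p(X_t>u)\le\ee^{-2u^2/Q}$. The question we study is whether the same bound holds for the whole path:
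\begin{equation}\label{DKW}
\p\Big(\sup_{0\le t\le1}X_t>u\Big)\le \ee^{-2u^2/Q}.
\end{equation}
There is equality when $X=\sigma b$. By Donsker's theorem, neither the $2$ in the exponent nor the factor $1$ in front can be improved, even for equal weights.

For equal weights, Dvoretzky, Kiefer and Wolfowitz \cite{DKW} proved (\ref{DKW}) up to a constant factor, and Birnbaum and McCarty \cite{BM} conjectured that the factor is one. Massart \cite{M} proved this whenever the right-hand side is at most $1/2$. Reeve \cite{R} removed that restriction, using a reverse martingale. Both proofs depend on $X_t$ being a function of a single binomial variable.

Much less has been published for unequal weights. Marcus and Zinn \cite{MZ} give exponential bounds with a smaller constant in the exponent. The bounded differences inequality \cite{Mc} gives the exponent $2u^2/Q$, but only for deviations above $\E\sup X$, which is typically of order $\sqrt Q$. Recent bounds for the different model in which the weights are functions of the observations contain unspecified constants; see Pournaderi \cite{P}. As far as we know, (\ref{DKW}) has remained open for unequal weights. Positivity of the weights is needed. With $n$ weights $1/n$ and $n$ weights $-1/n$ we have $\p(\sup X\ge1/n)=n/(n+1)>\ee^{-1/n}$, so (\ref{DKW}) fails for $u$ slightly below $1/n$.

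Our analysis rests on an increasing process attached to $X$. Let $E_0,E_1,\dots$ be independent exponential variables of mean one, and define
\[
y_i(t)=\Big(w_i-\frac{E_i}{t}\Big)_+,\qquad Y_t=\frac{\sigma^2t}{2}+\sum_{i\ge1}y_i(t),\qquad t>0,
\]
with $y_i(0)=0$. The sum is finite because $\E y_i(t)\le tw_i^2/2$. For $u,v>0$, let
\[
\Psi(u,v)=\p\big(X_t>(1-t)u+tv\ \text{ for some }t\in[0,1]\big).
\]
Thus $\Psi(u,u)$ is the left-hand side of (\ref{DKW}). We can now state our results, all of which are deduced from the first.

\begin{theorem}\label{exact}
For all $u,v>0$,
\[
\Psi(u,v)=\p\big(Y_{E_0/v}>u\big).
\]
\end{theorem}

\begin{theorem}\label{sharp}
There is an absolute constant $\varepsilon>0$ such that (\ref{DKW}) holds in each of the following cases:
\begin{itemize}
\item[(i)] $uw_*<\varepsilon Q$;
\item[(ii)] $\varepsilon u>\sqrt Q$.
\end{itemize}
In particular, if $w_*<\varepsilon^2\sqrt Q$, then (\ref{DKW}) holds for every $u>0$.
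\end{theorem}

\begin{theorem}\label{all}
For all weights and all $u>0$,
\begin{equation}\label{twice}
\p\Big(\sup_{0\le t\le1}X_t>u\Big)\le\exp\Big\{-\frac{2u^2}{Q+w_*^2}\Big\}.
\end{equation}
If $\sigma=0$ and there are finitely many weights, then $u\mapsto\ee^{2u^2/(w_*S)}\,\Psi(u,u)$ is non-increasing. Hence (\ref{twice}) also holds with $w_*S$ in place of $Q+w_*^2$.
\end{theorem}

\begin{corollary}\label{stat}
Let $\xi_1,\dots,\xi_n$ be independent with a common distribution function $F$. Let $w_1,\dots,w_n\ge0$ add up to one, and put $F_w(x)=\sum_iw_i\one_{\{\xi_i\le x\}}$. Then for every $u>0$,
\[
\p\Big(\sup_x|F_w(x)-F(x)|>u\Big)\le2\,\ee^{-2u^2/V},\qquad V=\min\{Q+w_*^2,\ w_*\}.
\]
In the cases covered by Theorem \ref{sharp}, we may take $V=Q$.
\end{corollary}

\begin{corollary}\label{levy}
Let $L$ be a spectrally negative L\'evy process started at $u>0$, with Gaussian variance $\sigma_L^2$ and quadratic variation $[L]$. Fix $T>0$. Let $w_1\ge w_2\ge\dots$ be the sizes of the jumps of $L$ before $T$, and let $\mathcal G$ be generated by these and by $L_T$. Construct $Y$ from $(w_i)$, from $\sigma^2=\sigma_L^2T$ and from exponential variables independent of $L$. Then, on $\{L_T>0\}$,
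\[
\p\Big(\inf_{t\le T}L_t<0\ \Big|\ \mathcal G\Big)=\p\big(Y_{E_0/L_T}>u\ \big|\ \mathcal G\big).
\]
On $\{L_T\ge u,\ [L]_T>0\}$, this probability is at most $\exp\{-2u^2/([L]_T+w_1^2)\}$.
\end{corollary}

For equal weights $w_*S=Q$, so the second part of Theorem \ref{all} recovers the theorem of Massart and Reeve. Theorem \ref{sharp} gives their inequality, unchanged and at all levels, for every sample in which no single observation carries a noticeable share of the variance. For example, it covers $n$ weights whose ratios are at most $r$, once $n>r^2/\varepsilon^4$.

We have not proved (\ref{DKW}) in complete generality. The range $\varepsilon Q/w_*\le u\le\sqrt Q/\varepsilon$ is not covered by Theorem \ref{sharp}. It is empty unless $w_*\ge\varepsilon^2\sqrt Q$, and in it we have only Theorem \ref{all}. We believe that (\ref{DKW}) holds there too. We have also not computed $\varepsilon$, which comes from Taylor remainders and a compactness argument.

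The approximation step in the proof of Theorem \ref{exact} follows Kyprianou, Pardo and P\'erez \cite{KPP}. They compute occupation times of refracted L\'evy processes by treating the successive excursions from a level as Bernoulli trials, which is possible for paths of bounded variation. They reach the other cases by approximation, imitating the Gaussian part by many small jumps. Our argument for finitely many jumps can also be phrased in terms of trials, but each trial uses up some of the jumps, so the trials are not independent. However, the ballot theorem gives the chance that a trial is the last one, and the mean number of trials can be computed. Decomposing at the last crossing is classical; for equal weights it gives the formula of Smirnov, Birnbaum and Tingey \cite{BT}.

Theorem \ref{exact} turns the problem into one about a sum of independent \emph{increasing} processes. To this sum we apply an exponential change of measure that varies with time. Such a tilt also underlies the martingale of \cite{R}, although ours acts on a different process and is not a martingale.

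Sections \ref{finite} and \ref{general} prove Theorem \ref{exact}, first for finitely many jumps and then in general. Section \ref{tilt} sets up the change of measure, and Section \ref{allproof} uses it to prove Theorem \ref{all}. The two cases of Theorem \ref{sharp} are treated in Sections \ref{small} and \ref{large}. The corollaries are proved in the last section.

\section{Proof of Theorem \ref{exact}: finitely many jumps}\label{finite}

Suppose that $\sigma=0$ and that the weights are $w_1,\dots,w_n>0$. For $A\subseteq\{1,\dots,n\}$, write $w_A=\sum_{i\in A}w_i$. For $B\neq\emptyset$, let $f_B$ be the convolution of the functions $\one_{(0,w_i)}$, $i\in B$.

Since $X_t\le S(1-t)$ and $Y_t<S$, both sides of the identity vanish when $u\ge S$. So let $u<S$, put $c=S+v-u$, and consider
\[
R_t=(1-t)u+tv-X_t=u+ct-\sum_iw_i\one_{\{U_i\le t\}} .
\]
This process goes from $u$ to $v$ and has no upward jumps. It can vanish only at one of the times $t_A=(w_A-u)/c$, and almost surely no $U_i$ equals such a time. Each zero therefore ends an excursion below $0$.

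Regard each zero as a trial, and call it a success if $R$ stays positive afterwards. If $R$ becomes negative there is exactly one success, and otherwise there is no trial.

Put $a_A=v+w_{A^c}=c(1-t_A)$ and $h_A(r)=(1-r)_+^{|A|}\,r^{n-|A|}$. For $A\ne\emptyset$, the probability of a trial at which the set of past jumps is $A$ equals $h_A(a_A/c)$. Given this event, the other jumps occur at independent uniform times in $(t_A,1)$.

We now use the ballot theorem (Tak\'acs \cite{T}, Section 13). It states that if jumps of total size $s<cT$ occur at independent uniform times in $(0,T)$, then their running total stays below the line $r\mapsto cr$ with probability $1-s/(cT)$. The trial thus succeeds with probability $v/a_A$, and
\begin{equation}\label{trials}
\Psi(u,v)=\sum_{A\neq\emptyset}\frac{v}{a_A}\,h_A\Big(\frac{a_A}{c}\Big).
\end{equation}

Next we compute the mean number of trials. It equals $N(c-v)$, where, for fixed $c$,
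\[
N(r)=\sum_A\one_{\{r>w_{A^c}\}}\Big(\frac{r-w_{A^c}}{c}\Big)^{|A|}\Big(1-\frac{r-w_{A^c}}{c}\Big)^{n-|A|}.
\]
For $\theta>0$,
\begin{align*}
\int_0^\infty\ee^{-\theta r}N(r)\,\ud r
&=\int_0^\infty\ee^{-\theta z}\prod_{i}\Big(\ee^{-\theta w_i}+\frac zc\big(1-\ee^{-\theta w_i}\big)\Big)\ud z\\
&=\frac1\theta\sum_B\frac{|B|!}{c^{|B|}}\,\ee^{-\theta w_{B^c}}\prod_{i\in B}\frac{1-\ee^{-\theta w_i}}{\theta}.
\end{align*}
Inverting the transform shows that, for $r\in(0,S)$ different from all the $w_A$,
\begin{equation}\label{Nprime}
N'(r)=\sum_{B\ne\emptyset}\frac{|B|!}{c^{|B|}}\,f_B(r-w_{B^c}).
\end{equation}

Now fix $v$ and view (\ref{trials}) as a function of $c\in[v,v+S)$, with $u=S+v-c$. It is continuous, piecewise smooth and zero at $c=v$. Its derivative is
\[
-\frac{v}{c^2}\sum_{A\ne\emptyset}h_A'\Big(\frac{a_A}c\Big)=\frac vc\,N'(c-v).
\]

On the other hand, $Y_{E_0/v}>u$ if and only if $C<c$, where
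\[
C=v+\sum_i\min(w_i,vE_i/E_0).
\]
Condition on $E_0/v=t$, and split according to the set $B=\{i:E_i/t<w_i\}$. We find that $C-v$ has density $\sum_{B\ne\emptyset}t^{|B|}\ee^{-tr}f_B(r-w_{B^c})$ at $r\in(0,S)$. Integrating against $v\ee^{-vt}\ud t$, we see that $C$ has density
\[
v\sum_{B\ne\emptyset}\frac{|B|!}{c^{|B|+1}}\,f_B(c-v-w_{B^c})
\]
at $c\in(v,v+S)$. By (\ref{Nprime}), this is $(v/c)N'(c-v)$. Hence $\Psi(u,v)=\p(C<c)$, as required.\hfill$\square$

\section{Proof of Theorem \ref{exact}: the general case}\label{general}

Let $X^k$ and $Y^k$ be the processes with no Gaussian part whose weights are $w_1,\dots,w_k$ together with $k$ copies of $\sigma/\sqrt k$. Put
\[
D=\sup_t\big(X_t-(1-t)u-tv\big),
\]
and define $D_k$ in the same way from $X^k$. Donsker's theorem and the uniform convergence of the series in (\ref{X}) show that $D_k\to D$ in law.

The contribution of the $k$ added weights to $Y^k_t$ has mean $k\int_0^{\sigma/\sqrt k}(1-\ee^{-tr})\,\ud r$, which tends to $\sigma^2t/2$. Its variance is at most $\sigma/\sqrt k$ times its mean. So $Y^k_t\to Y_t$ in law for each $t$.

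For $\eta>0$, Section \ref{finite} gives $\p(D_k>\eta)=\p(Y^k_{E_0/(v+\eta)}>u+\eta)$. Letting $k\to\infty$, we obtain
\begin{align*}
\p(D>\eta)&\le\p\big(Y_{E_0/(v+\eta)}\ge u+\eta\big)\le\p\big(Y_{E_0/v}>u\big),\\
\p\big(Y_{E_0/(v+\eta)}>u+\eta\big)&\le\p(D\ge\eta)\le\p(D>0).
\end{align*}
As $\eta\downarrow0$, we have $Y_{E_0/(v+\eta)}\uparrow Y_{E_0/v}$ by monotone convergence. It follows that $\p(D>0)=\p(Y_{E_0/v}>u)$.\hfill$\square$

\medskip
The same approximation gives $\p(\sup X>u)\le\liminf_k\p(\sup X^k>u)$. The parameters $Q$ and $w_*$ of $X^k$ converge to those of $X$, and the conditions in Theorem \ref{sharp} are strict inequalities. It is therefore enough to prove Theorems \ref{sharp} and \ref{all} when $\sigma=0$ and there are finitely many weights, all positive. We assume this in Sections \ref{tilt} to \ref{large}.

\section{A change of measure at first passage}\label{tilt}

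Fix $v>0$ and a level $\ell\in(0,S)$. Let
\[
\tau=\inf\{t:Y_t>\ell\},\qquad \bar t=\frac{\E[\tau\ee^{-v\tau}]}{\E[\ee^{-v\tau}]}\in(0,\infty).
\]
Since $Y$ is continuous and non-decreasing, Theorem \ref{exact} says that $\Psi(\ell,v)=\E[\ee^{-v\tau}]$. Jensen's inequality under the law $\p^*$ with density proportional to $\ee^{-v\tau}$ gives
\begin{equation}\label{trivial}
\Psi(\ell,v)=1/\E^*[\ee^{v\tau}]\le\ee^{-v\bar t}.
\end{equation}
The next lemma improves on this bound.

The law of $y_i(t)$ is $\ee^{-tw_i}\big(\delta_0(\ud y)+t\ee^{ty}\one_{(0,w_i)}(y)\,\ud y\big)$. For $0\le a\le w_i$, the rate at which its mass crosses the level $a$ is
\[
J_i(t,a)=-\partial_t\p(y_i(t)\le a)=(w_i-a)\ee^{-t(w_i-a)}.
\]

\begin{lemma}\label{flux}
Let $\mu>0$ and $H_1,\dots,H_n$ be continuous, piecewise $C^1$ functions on $[0,\infty)$ with $H_i(0)=0$. Let $\vartheta$ be a continuous function with values in $(0,1]$. Put
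\[
G_i(t,a)=\ee^{-H_i(t)}\,\E\big[\ee^{\mu(t)y_i(t)};\ y_i(t)\le a\big].
\]
Suppose that, for each $i$ and all but finitely many $t$,
\begin{equation}\label{cond}
-\partial_tG_i(t,a)\ge\vartheta(t)\,\ee^{\mu(t)a-H_i(t)}J_i(t,a),\qquad0\le a\le w_i .
\end{equation}
If the function $\Lambda=\sum_iH_i-\log\vartheta-\ell\mu$ is concave, then
\[
\log\Psi(\ell,v)\le-v\bar t+\Lambda(\bar t).
\]
\end{lemma}

\begin{proof}
Let $\Phi(t)=\ee^{-\sum_iH_i(t)}\E[\ee^{\mu(t)Y_t};Y_t\le\ell]$. This is the mass that a product of $n$ measures gives to the set $\{\sum_i y_i\le\ell\}$. Each factor is piecewise continuously differentiable in $t$, in total variation. By the product rule,
\[
-\Phi'(t)=\sum_i\int_{[0,\ell]}\big(-\partial_tG_i(t,\ell-r)\big)\,\ee^{\mu(t)r-\sum_{j\ne i}H_j(t)}\,\p\big(Y_t-y_i(t)\in\ud r\big).
\]
The same computation with $\mu=H_i=0$ shows that $\tau$ has density
\begin{equation}\label{rho}
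\rho(t)=\sum_i\int_{[0,\ell]}J_i(t,\ell-r)\one_{\{\ell-r\le w_i\}}\,\p\big(Y_t-y_i(t)\in\ud r\big).
\end{equation}
For $a>w_i$ we have $G_i(t,a)=G_i(t,w_i)$, which is non-increasing in $t$ by (\ref{cond}). Hence (\ref{cond}) gives $-\Phi'\ge\ee^{-\Lambda}\rho$. Since $\Phi(0)=1$ and $\Phi\ge0$, we conclude that
\[
1\ge\E\big[\ee^{-\Lambda(\tau)}\big]=\Psi(\ell,v)\,\E^*\big[\ee^{v\tau-\Lambda(\tau)}\big]\ge\Psi(\ell,v)\,\ee^{v\bar t-\Lambda(\bar t)}.
\]
The last step is Jensen's inequality.
\end{proof}

The number $\bar t$ does not depend on $\mu$, $H_i$ or $\vartheta$, so we may choose these functions in terms of it. We give two ways of satisfying (\ref{cond}). In both we drop the index $i$ and write
\[
\lambda=t+\mu,\qquad p=t/\lambda .
\]

The first way is to normalise the tilted law exactly. For constant $\mu>0$, let
\begin{equation}\label{m}
m(t,\mu;w)=\E\big[\ee^{\mu y(t)}\big]=1+\int_0^w\mu\ee^{\mu a}\big(1-\ee^{-t(w-a)}\big)\ud a=p\,\ee^{\mu w}+(1-p)\ee^{-tw}.
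\end{equation}
The integral form shows that $m$ is increasing in $w$ and concave in $t$, so $\log m$ is also concave in $t$. The last form is the moment generating function of a centred Bernoulli$(p)$ variable, evaluated at $\lambda w$. By Hoeffding's lemma \cite{H},
\begin{equation}\label{hoeff}
\log m(t,\mu;w)\le\lambda^2w^2/8 .
\end{equation}

\begin{lemma}\label{choiceA}
If $\mu$ is constant, then (\ref{cond}) holds with $H(t)=\log m(t,\mu;w)$ and any $\vartheta(t)\le1/m(t,\mu;w)$.
\end{lemma}

\begin{proof}
Put $\omega=1-t\,\partial_t\log m$. Since $m$ is concave in $t$ and equals $1$ at $t=0$, we have $m-t\,\partial_tm\ge1$. That is, $\omega\ge1/m$. The function $m/p=\ee^{\mu w}+(\mu/t)\ee^{-tw}$ decreases in $t$, so $t\,\partial_t\log m\le t\,\partial_t\log p=1-p$. That is, $\omega\ge p$.

Now $1-G(t,a)=\int_a^wt\ee^{\lambda y-tw}m^{-1}\,\ud y$. Writing $d=w-a$, we obtain
\begin{align*}
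-\partial_tG(t,a)&=\int_a^w\frac{\ee^{\lambda y-tw}}{m}\big(\omega-t(w-y)\big)\ud y\\
&=\frac{\ee^{\lambda a-tw}}{m}\Big(\omega d+(\omega-p)\,\frac{\ee^{\lambda d}-1-\lambda d}{\lambda}\Big)\ \ge\ \omega\,\frac{\ee^{\mu a}}{m}\,J(t,a).\qedhere
\end{align*}
\end{proof}

The second way allows $\vartheta=1$, at the price of a larger $H$. Let
\[
\varphi_\lambda(a)=\int_0^a(a-y)\ee^{\lambda y}\,\ud y=\frac{\ee^{\lambda a}-1-\lambda a}{\lambda^2}.
\]
For $t,x\ge0$ and $\mu>0$, let $\beta=\beta(t,\mu;x)$ be the unique solution of
\begin{equation}\label{beta}
\beta=\varphi_\lambda(x-t\beta),\qquad\beta\ge0,\quad t\beta\le x .
\end{equation}
Put $a=x-t\beta$ and $I=\varphi_\lambda'(a)=a+\lambda\beta=x+\mu\beta$. By the implicit function theorem, $\beta$ is smooth up to the boundaries $t=0$ and $x=0$, and
\begin{equation}\label{dbeta}
\partial_x\beta=\frac{I}{1+tI},\qquad \partial_t\beta=\frac{\partial_\lambda\varphi_\lambda(a)-\beta I}{1+tI}<0\quad\text{for }x>0 .
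\end{equation}
The sign follows from $\partial_\lambda\varphi_\lambda(a)<a\varphi_\lambda(a)\le I\beta$. Substituting a power series in (\ref{beta}) gives
\begin{equation}\label{series}
\beta(t,\mu;x)=\frac{x^2}{2}+\frac{\mu-2t}{6}\,x^3+\frac{\mu^2-8\mu t+6t^2}{24}\,x^4+x^5r(t,\mu,x),
\end{equation}
where $r$ is smooth.

\begin{lemma}\label{choiceB}
Suppose that $\nu(t):=\mu(t)-t\mu'(t)$ is positive. Then (\ref{cond}) holds with any $\vartheta\le1$ and
\[
H'(t)=\nu\,\beta\big(t,\mu;\mu w/\nu\big).
\]
\end{lemma}

\begin{proof}
We have $G(t,a)=\ee^{-H-tw}\big(1+t\int_0^a\ee^{\lambda y}\ud y\big)$. Differentiate this in $t$ and use the identity
\[
(w-a)\ee^{\lambda a}=w+\int_0^a\big(\lambda(w-y)-1\big)\ee^{\lambda y}\,\ud y .
\]
The result is
\[
-\partial_tG(t,a)-\ee^{\mu a-H}J(t,a)=\ee^{-H-tw}\Big(H'-\int_0^a\big(\mu w-tH'-\nu y\big)\ee^{\lambda y}\,\ud y\Big).
\]
With $a_0=\mu w/\nu-t\beta$, the last integral equals $\nu\int_0^a(a_0-y)\ee^{\lambda y}\ud y$. This is largest at $a=a_0$, where its value is $\nu\varphi_\lambda(a_0)=H'$.
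\end{proof}

\section{Proof of Theorem \ref{all}}\label{allproof}

We may assume that $u<S$. Take $\ell=v=u$, and put $Q'=Q+w_*^2$. If $\bar t\ge2u/Q'$, then (\ref{twice}) follows from (\ref{trivial}). Otherwise, take the constant $\mu=4u/Q'-\bar t$, and apply Lemma \ref{choiceA} to every weight with $\vartheta(t)=1/m(t,\mu;w_*)$. The function $\Lambda$ is concave. With $\lambda=\bar t+\mu=4u/Q'$, Lemma \ref{flux} and (\ref{hoeff}) give
\[
\log\Psi(u,u)\le-\lambda u+\frac{\lambda^2Q'}{8}=-\frac{2u^2}{Q'} .
\]

For the second assertion, let $u\in(0,S)$ be different from all the $w_A$. The density of $Y_t$ at $u$, and the density (\ref{rho}) with $\ell=u$, are respectively
\[
\ee^{-t(S-u)}\sum_{B\ne\emptyset}t^{|B|}f_B(u)\qquad\text{and}\qquad\ee^{-t(S-u)}\sum_{B\ne\emptyset}t^{|B|-1}(w_B-u)f_B(u).
\]
Put $\pi_B=(|B|-1)!\,S^{-|B|}f_B(u)$. We use the two expressions
\[
\Psi(u,v)=\int_0^\infty\ee^{-vt}\rho(t)\,\ud t=\int_0^\infty v\ee^{-vt}\,\p(Y_t>u)\,\ud t .
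\]
At $v=u$ they give
\[
\Psi=\sum_B\pi_B(w_B-u),\qquad-\partial_v\Psi=\frac1S\sum_B\pi_B|B|(w_B-u),\qquad-\partial_u\Psi=\frac uS\sum_B\pi_B|B| .
\]
Since $|B|\ge w_B/w_*$ and $w_B^2\ge4u(w_B-u)$, it follows that
\[
-\frac{\ud}{\ud u}\Psi(u,u)=\frac1S\sum_B\pi_B|B|w_B\ge\frac{4u}{w_*S}\,\Psi(u,u).
\]
By (\ref{trials}), the function $\Psi(u,u)$ is continuous and piecewise smooth in $u>0$. The assertion follows.\hfill$\square$

\section{Proof of Theorem \ref{sharp}: small jumps}\label{small}

Multiplying $u$ and all the weights by $2u/Q$ does not change $\Psi(u,u)$. In this section and the next we therefore work with the weights $x_i=2uw_i/Q$, and write
\[
q=\sum_ix_i^2=\frac{4u^2}{Q},\qquad x_*=\max_ix_i .
\]
The level becomes $q/2$, and (\ref{DKW}) becomes
\begin{equation}\label{goal}
\Psi(q/2,q/2)\le\ee^{-q/2}.
\end{equation}
Case (i) of the theorem asserts (\ref{goal}) when $x_*$ is below an absolute constant. Case (ii) asserts it when $q$ is above an absolute constant.

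Here we treat case (i). Assume that $x_*\le1$. All constants implied by $O(\cdot)$ are absolute. Take $\ell=v=q/2$. We may assume that $\ell<\sum_ix_i$ and, by (\ref{trivial}), that $\bar t<1$. Put
\[
\delta=1-\bar t,\qquad M_1=\frac1q\sum_ix_i^3,\qquad M_2=\frac1q\sum_ix_i^4 .
\]
Then $M_1^2\le M_2\le x_*M_1\le x_*^2$.

A constant tilt loses slightly too much in Lemma \ref{choiceB} when the weights are nearly equal, so we let the tilt increase slowly. Set
\[
\kappa=\frac{M_1}4,\qquad\nu=2-\bar t-\kappa\bar t\in[1-\kappa,2],\qquad\mu(t)=\nu+\kappa\min(t,2).
\]
Thus $\bar t+\mu(\bar t)=2$. Apply Lemma \ref{choiceB} to every weight, with $\vartheta=1$, and write $H=\sum_iH_i$. For $t<2$ we have $\mu-t\mu'=\nu$, and (\ref{series}) gives
\begin{equation}\label{Hprime}
\frac{H'(t)}{q}=\frac{\mu^2}{2\nu}+M_1\,\frac{\mu^3(\mu-2t)}{6\nu^2}+M_2\,\frac{\mu^4(\mu^2-8\mu t+6t^2)}{24\nu^3}+O(x_*M_2).
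\end{equation}
The derivative in $t$ of the remainder is also $O(x_*M_2)$.

We first check that $\Lambda=H-q\mu/2$ is concave when $x_*$ is small. On $(0,2)$, differentiating (\ref{Hprime}) gives
\[
\frac{\Lambda''}{q}=\kappa-\frac{\nu M_1}{3}+O(x_*M_1)\le M_1\Big(-\frac1{12}+O(x_*)\Big)<0 .
\]
On $(2,\infty)$ the tilt is constant, so $\Lambda'=\mu\sum_i\beta(t,\mu;x_i)$, which decreases by (\ref{dbeta}). At $t=2$ we have $\mu=\nu+2\kappa$, and (\ref{series}) gives
\[
\nu\beta(2,\mu;\mu x/\nu)-\mu\beta(2,\mu;x)=\kappa x^2\mu/\nu+O(\kappa x^3).
\]
Therefore
\[
\Lambda'(2-)-\Lambda'(2+)=q\kappa\Big(\frac\mu\nu-\frac12+O(x_*)\Big)>0 .
\]
So $\Lambda$ is concave, and Lemma \ref{flux} yields $\log\Psi(q/2,q/2)\le H(\bar t)-q$. It remains to show that $H(\bar t)\le q/2$.

Let $A_0$, $A_1$ and $A_2$ be the integrals over $(0,\bar t)$ of the three fractions on the right of (\ref{Hprime}). They are smooth functions of $(\delta,\kappa)\in[0,1]\times[0,1/4]$. Direct integration gives
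\[
A_0=\frac{1-\delta^2}{2}+\frac{\kappa^2\bar t^{\,3}}{6\nu}\le\frac{1-\delta^2}2+\frac{\kappa^2}{6}+O(\kappa^3).
\]
Next,
\[
A_1(\delta,0)=\frac{\delta(1-\delta^2)}3,\qquad\partial_\kappa A_1(0,0)=\frac16\int_0^1(-6t^2+6t-2)\,\ud t=-\frac16 ,
\]
so that $A_1\le\delta/3-\kappa/6+O(\kappa\delta+\kappa^2)$. Finally,
\[
A_2=\frac1{24}\int_0^1(1-8t+6t^2)\,\ud t+O(\delta+\kappa)=-\frac1{24}+O(\delta+\kappa).
\]
We insert $\kappa=M_1/4$ and note that $M_2\delta\le x_*(M_2+\delta^2)$. This gives
\[
\frac{H(\bar t)}{q}-\frac12\le-\frac{\delta^2}{2}+\frac{M_1\delta}{3}-\frac{M_1^2}{32}-\frac{M_2}{24}+O\big(x_*(M_2+\delta^2)\big).
\]
Now $M_1\delta/3\le\frac25\delta^2+\frac5{72}M_1^2$ and $M_1^2\le M_2$. Since $\frac5{72}-\frac1{32}-\frac1{24}=-\frac1{288}$, the right-hand side is at most
\[
-\frac{\delta^2}{10}-\frac{M_2}{288}+O\big(x_*(M_2+\delta^2)\big).
\]
This is negative once $x_*$ is below an absolute constant, which proves case (i).\hfill$\square$

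\section{Proof of Theorem \ref{sharp}: high levels}\label{large}

We keep the scaling of the previous section. This time the tilt is constant, and we choose between Lemmas \ref{choiceA} and \ref{choiceB} according to the size of the weight. We need one estimate for each choice.

The inequality of Kearns and Saul \cite{KS}, proved in full by Berend and Kontorovich \cite{BK}, states that for $0<p<1/2$ and real $\zeta$,
\[
p\,\ee^{(1-p)\zeta}+(1-p)\ee^{-p\zeta}\le\exp\Big\{\frac{(1-2p)\,\zeta^2}{4\log((1-p)/p)}\Big\}.
\]
Take $p=(1-\delta)/2$ and $\zeta=2x$, with $0<\delta<1$. Since $\log\frac{1+\delta}{1-\delta}\ge2\delta(1+\delta^2/3)$, formula (\ref{m}) gives
\begin{equation}\label{ks}
\log m(1-\delta,1+\delta;x)\le\frac{x^2}{2}-\frac{\delta^2x^2}{8}.
\end{equation}
The second estimate is the following.

\begin{lemma}\label{margin}
There are absolute constants $c_0\in(0,1/8]$ and $C_0\ge1$ such that, for $0<\delta<1$ and $C_0\delta\le x\le8$,
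\[
(1+\delta)\int_0^{1-\delta}\beta(t,1+\delta;x)\,\ud t\le\frac{x^2}{2}-c_0\delta^2x^2 .
\]
\end{lemma}

\begin{proof}
Write the left-hand side as $x^2\big(\frac12+g(x,\delta)\big)$. By (\ref{series}), $g$ is smooth on $[0,8]\times[0,1]$, with
\[
g(0,\delta)=-\delta^2/2,\qquad g(x,0)=-x^2/24+O(x^3).
\]
We claim that $g(x,0)<0$ for every $x>0$. When $\mu=1$, the quantity $I=x+\beta$ in (\ref{dbeta}) decreases strictly in $t$, starting from $I_0=x+\varphi_1(x)=\ee^x-1$. Hence
\[
\partial_x\int_0^1\beta(t,1;x)\,\ud t=\int_0^1\frac{I}{1+tI}\,\ud t<\int_0^1\frac{I_0}{1+tI_0}\,\ud t=x .
\]
Integrating in $x$ proves the claim.

By compactness, there is $c_0\in(0,1/8]$ such that $g(x,0)\le-2c_0x^2$ on $[0,8]$. Since $\partial_\delta g(0,0)=0$, there is also $C_1$ such that $|\partial_\delta g|\le C_1(x+\delta)$. Put $C_0=\max(1,2C_1/c_0)$. For $C_0\delta\le x$ we then have
\[
g(x,\delta)\le-2c_0x^2+C_1\delta(x+\delta)\le-c_0x^2\le-c_0\delta^2 .\qedhere
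\]
\end{proof}

We return to the proof of case (ii). Call a weight heavy if $x_i\ge8$, and light otherwise. Let $h$ be the sum of the heavy weights, so that $h\le q/8$. Since $y_i(t)\le x_i$, Theorem \ref{exact} shows that $\Psi(q/2,q/2)$ is at most the probability $\Psi(\ell,v)$ formed from the light weights alone, with
\[
\ell=q/2-h>0,\qquad v=q/2 .
\]
We apply Section \ref{tilt} to the light weights. As before, we may assume that $\ell$ is less than their sum and that $\bar t<1$. Put
\[
\delta=1-\bar t,\qquad\mu=1+\delta,\qquad z=C_0\delta,\qquad\vartheta(t)=1/m(t,\mu;z).
\]
Use Lemma \ref{choiceA} for the light weights with $x_i\le z$, and Lemma \ref{choiceB} for those with $x_i>z$. Each $H_i$ is concave, by (\ref{m}) or (\ref{dbeta}), and so is $-\log\vartheta$. Since $\bar t+\mu=2$, Lemma \ref{flux} gives
\[
\log\Psi(q/2,q/2)\le-q+\sum_{\text{heavy}}\mu x_i+\sum_{\text{light}}H_i(\bar t)+\log m(\bar t,\mu;z).
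\]
Every term in the two sums is at most $x_i^2/2-c_0\delta^2x_i^2$. For heavy weights this holds because $\mu x_i\le2x_i\le x_i^2/4$. For light weights it is (\ref{ks}) or Lemma \ref{margin}. By (\ref{hoeff}), the last term is at most $z^2/2$. Hence
\[
\log\Psi(q/2,q/2)\le-\frac q2-\delta^2\Big(c_0q-\frac{C_0^2}{2}\Big),
\]
and (\ref{goal}) holds whenever $q\ge C_0^2/(2c_0)$. This proves case (ii).

Choose $\varepsilon$ small enough for both cases. If $w_*<\varepsilon^2\sqrt Q$ and (ii) fails, then $uw_*\le w_*\sqrt Q/\varepsilon<\varepsilon Q$, so (i) holds. This gives the last assertion of the theorem.\hfill$\square$

\section{Proofs of Corollaries \ref{stat} and \ref{levy}}

For Corollary \ref{stat}, realise $\xi_i$ as $F^{-1}(U_i)$. Then $F_w(x)-F(x)=X_{F(x)}$, with $\sigma=0$ and $S=1$. Replacing each $U_i$ by $1-U_i$ shows that $-\inf X$ has the same law as $\sup X$. The probability in the corollary is therefore at most $2\Psi(u,u)$, and Theorems \ref{sharp} and \ref{all} apply.

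For Corollary \ref{levy}, note that $L$ has exchangeable increments on $[0,T]$. By Theorem 16.21 of \cite{Ka}, conditionally on $\mathcal G$, the process $(L_{tT},\,0\le t\le1)$ has the law of $(1-t)u+tL_T-X_t$. Here $X$ is given by (\ref{X}), with the stated parameters, so that $Q=[L]_T$ and $w_*=w_1$. The conditional probability of ruin is thus $\Psi(u,L_T)$, and the identity is Theorem \ref{exact}. Since $\Psi(u,v)$ is non-increasing in $v$, the bound follows from (\ref{twice}).\hfill$\square$

\end{document}
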